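\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vol}{\operatorname{vol}}

\title{Self-avoiding Euler tours under a linear degree condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Euler tour is $\ell$-self-avoiding if any $\ell$ consecutive edges of it form a path.
Le (2019) proved the conjecture of H\"aggkvist and Kriesell that such a tour exists in every
Eulerian graph whose minimum degree is large in terms of $\ell$.
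We show that for regular graphs the degree required is $\Theta(\ell)$.
More generally, minimum degree $C(\ell+\log\Delta)$ suffices, where $\Delta$ is the maximum
degree and $C$ is an absolute constant.
Minimum degree $C\ell^7$ suffices for all Eulerian graphs, and $2\ell$ suffices for those of
girth at least $9$.
Graham and H\"aggkvist conjectured that every $2\ell$-regular graph decomposes into paths of
length $\ell$. Our results verify this up to a constant factor in the degree, and exactly for
girth at least $9$. Earlier results required degree quadratic in $\ell$ or girth linear in $\ell$.

\bigskip
\noindent\textit{Keywords:} Euler tour, path decomposition, regular graph,
Graham--H\"aggkvist conjecture, girth.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, while multigraphs may have loops and parallel edges.
A graph or multigraph is \emph{Eulerian} if it is connected and all its degrees are even.
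A \emph{$P_\ell$-decomposition} of a graph is a partition of its edge set into paths with exactly
$\ell$ edges.
Graham and H\"aggkvist (see~\cite{Hag}) conjectured that a $2\ell$-regular graph decomposes into
copies of any given tree with $\ell$ edges. For paths, this reads as follows.

\begin{conjecture}[Graham and H\"aggkvist]\label{conj:GH}
Every $2\ell$-regular graph has a $P_\ell$-decomposition.
\end{conjecture}

One may try to obtain the paths by cutting up an Euler tour.
Call a tour \emph{$\ell$-self-avoiding} if any $\ell$ cyclically consecutive edges of it form a path.
H\"aggkvist~\cite{Hag} and Kriesell (see~\cite{Le}) conjectured that large minimum degree
guarantees such a tour. Bensmail, Harutyunyan, Le, and Thomass\'e~\cite{BHLT} proved this for
$4$-edge-connected graphs, and Le~\cite{Le} proved it in general.
The results closest to ours are the following.

\begin{theorem}[Kouider and Lonc~\cite{KL}; Botler, Mota, Oshiro, and Wakabayashi~\cite{BMOW};
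Le~\cite{Le}]\label{thm:known}
Let $\ell$ be a positive integer.
\begin{enumerate}[(a)]
\item Every $2\ell$-regular graph of girth at least $(\ell+3)/2$ has a $P_\ell$-decomposition.
\item If $g\ge3$ and $m>\lfloor(\ell-2)/(g-2)\rfloor$, then every $2m\ell$-regular graph of girth
at least $g$ has a $P_\ell$-decomposition.
\item There is $f(\ell)$ such that every Eulerian graph of minimum degree at least $f(\ell)$ has
an $\ell$-self-avoiding Euler tour.
\end{enumerate}
\end{theorem}

Without a girth assumption, part (b) requires degree about $2\ell^2$.
Part (c) leaves open how large the degree has to be.
Complete graphs show that it must be at least about $\ell$, and we know of no polynomial upper
bound in the literature, even for regular graphs.
Our main result determines the order of magnitude for regular graphs, and for all graphs whose
maximum degree is at most exponential in the minimum degree.

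\begin{theorem}\label{thm:linear}
There is a constant $C$ such that every Eulerian graph $G$ with
$\delta(G)\ge C(\ell+\log\Delta(G))$ has an $\ell$-self-avoiding Euler tour.
\end{theorem}

We complement it with two results in which the maximum degree is arbitrary.

\begin{theorem}\label{thm:girth}
Every Eulerian graph $G$ of girth at least $9$ with $\delta(G)\ge2\ell$ has an
$\ell$-self-avoiding Euler tour.
\end{theorem}

\begin{theorem}\label{thm:poly}
There is a constant $C$ such that every Eulerian graph $G$ with $\delta(G)\ge C\ell^7$ has an
$\ell$-self-avoiding Euler tour.
\end{theorem}

In each component of a $2m\ell$-regular graph the number of edges is divisible by $\ell$.
Theorems~\ref{thm:linear} and~\ref{thm:girth} therefore give the following.

\begin{corollary}\label{cor:GH}
There is an absolute constant $m_0$ such that, for all $\ell\ge1$ and $m\ge m_0$, every
$2m\ell$-regular graph has a $P_\ell$-decomposition.
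Moreover, Conjecture~\ref{conj:GH} holds for every $\ell$ for graphs of girth at least $9$.
\end{corollary}

We do not prove Conjecture~\ref{conj:GH} in full, as our constant $m_0$ is large.
For small $\ell$ and for approximate decompositions, see Botler and Talon~\cite{BT} and
Montgomery, M\"uyesser, Pokrovskiy, and Sudakov~\cite{MMPS}.

The proof of Theorem~\ref{thm:linear} uses the method of \emph{addible edges}. It originates with
Lov\'asz~\cite{Lov} and was developed by Fan~\cite{Fan} and by Botler and Sambinelli~\cite{BS} in
their work on Gallai's conjecture.
The method inserts an edge into a family of paths by a chain of exchanges at one vertex, and needs
only that the neighbors of that vertex be ends of paths.
We observe that two ends at each vertex give a choice at every exchange, and that one of the two
choices preserves the possibility of concatenating all paths into a single Euler tour.
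The paths obtained have uncontrolled lengths, so we separate them by long paths set aside
beforehand.
The general plan of linking paths into a tour and then cutting the tour comes from~\cite{BHLT}.

Section~\ref{sec:lemmas} contains the lemmas. We prove Theorem~\ref{thm:linear} in
Section~\ref{sec:linear} and Theorems~\ref{thm:girth} and~\ref{thm:poly} in Section~\ref{sec:girth}.
Section~\ref{sec:concluding} discusses what remains open.

\smallskip
\noindent\textbf{Notation.}
We write $d(v)$ for the degree of $v$, and $\vol(X)=\sum_{v\in X}d(v)$.
Every edge consists of two \emph{half-edges}, one at each end.
A \emph{transition} at $v$ is a pair of half-edges at $v$.
We identify an Euler tour with the set of transitions that it uses.
To \emph{join} two half-edges at $v$, from different edges $av$ and $vb$, is to replace these
edges by one edge $ab$.
A \emph{trivial} path has one vertex and no edges.

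\section{Technical Lemmas}\label{sec:lemmas}

We use two known tools. The first is the lopsided local lemma of Erd\H{o}s and Spencer~\cite{ES},
specialized to the weights $e\,p_B$.

\begin{lemma}\label{lem:LLL}
Consider finitely many events, and assign to each event $B$ a set $\sigma(B)$ of at most $m$
\emph{sites} and a number $p_B$. Suppose that
$\Pr(B\mid\text{no event of $\cS$ occurs})\le p_B$
for every family $\cS$ of events that have no site in $\sigma(B)$, whenever the condition has
positive probability. If
\[
\sum_{B\,:\,s\in\sigma(B)}p_B\le\frac1{e(m+1)}\qquad\text{for every site $s$,}
\]
then with positive probability none of the events occurs.
\end{lemma}

The second is Haxell's criterion for independent transversals~\cite{Hax95,Hax11}.

\begin{lemma}\label{lem:haxell}
Let the vertex set of a graph be divided into parts, and suppose that no independent set meets
every part. Then there are a nonempty set $S$ of parts and a set $Z$ of at most $2|S|-2$ vertices
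such that every vertex of every part in $S$ has a neighbor in $Z$.
\end{lemma}

The next facts about Euler tours are classical (see Kotzig~\cite{Kot}).

\begin{lemma}\label{lem:euler}
Let $v$ be a vertex of degree at least $4$ in an Eulerian multigraph $M$.
\begin{enumerate}[(a)]
\item Let $f$ be a half-edge at $v$. For all but at most one of the other half-edges $g$ at $v$,
joining $f$ and $g$ gives an Eulerian multigraph on $V(M)$.
\item Given two transitions of an Euler tour at $v$, one of the two other ways of pairing their
four half-edges also gives an Euler tour.
\item In a uniformly random Euler tour, conditioned on all transitions at the other vertices,
each transition at $v$ has probability at most $1/(d(v)-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut an Euler tour at its visits to $v$. This gives $d(v)/2\ge2$ closed trails, which depend only on
the transitions away from $v$.
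The Euler tours with the same transitions away from $v$ are obtained by arranging these trails in
a cyclic order, each in either direction.
Hence $f$ is never paired with the other end of its own trail, and it is paired equally often with
each of the remaining $d(v)-2$ half-edges. This gives (c).
It also gives (a), since a tour that uses the transition $\{f,g\}$ remains an Euler tour after the
joining and still visits $v$.
For (b), reverse the portion of the tour between the two transitions.
\end{proof}

Let $\cD$ be a decomposition of an Eulerian graph $G$ into paths, with trivial paths allowed.
Let $M(\cD)$ be the multigraph on $V(G)$ that has, for each path of $\cD$, an edge between its ends.
A trivial path gives a loop. All degrees of $M(\cD)$ are even.
We say that $\cD$ is \emph{linked} if $M(\cD)$ is connected.
The following definition adds this requirement to the notion of addible edge from~\cite{Fan,BS}.

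\begin{definition}\label{def:addible}
Let $\cD$ be linked, let $W\subseteq V(G)$, and let $\cP\subseteq\cD$ consist of paths of $G[W]$.
Call one end of each path of $\cP$ its \emph{head} and the other its \emph{tail}; they coincide
for a trivial path.
Let $xv$ be an edge of $G[W]$ that is by itself a member of $\cD\setminus\cP$.
We say that $xv$ is \emph{addible towards $v$} if $\cP\cup\{xv\}$ can be replaced by a family
$\cP'$ of paths of $G[W]$, with heads and tails, so that
\begin{enumerate}[(i)]
\item the result is a linked decomposition of $G$;
\item every vertex is the tail of as many paths of $\cP'$ as of $\cP$; and
\item the same holds for heads, except that $x$ loses one head and $v$ gains one.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:addible}
In the setting of Definition~\ref{def:addible}, if every vertex of $W$ is the head of at least two
paths of $\cP$, then $xv$ is addible towards $v$.
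\end{lemma}

\begin{proof}
Put $x_0=x$. At step $i\ge0$, the current decomposition is linked and has the edge $x_iv$ as a
member. The vertices $x_0,\dots,x_i\in W$ are distinct, and the only paths of $\cP$ that have been
changed are $P_0,\dots,P_{i-1}$, whose original heads are $x_0,\dots,x_{i-1}$.

Thus two unchanged paths of $\cP$ have head $x_i$.
In the current multigraph $M$, the degree of $x_i$ is even and at least $3$, so it is at least $4$.
By Lemma~\ref{lem:euler}(a), for one of these two paths, say $P_i$, joining its head to the
half-edge of $x_iv$ at $x_i$ gives a connected multigraph $M'$.
The new edge of $M'$ is $tv$, where $t$ is the tail of $P_i$.

If $v\notin V(P_i)$, extend $P_i$ by $x_iv$ and stop. The resulting decomposition has multigraph
$M'$, so it is linked.

Otherwise let $x_{i+1}$ be the vertex that follows $v$ on $P_i$ in the direction of its head.
Replace the two members $P_i$ and $x_iv$ by the path $P_i+x_iv-vx_{i+1}$, which has tail $t$ and
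head $x_{i+1}$, and the edge $x_{i+1}v$.
The new multigraph is obtained from $M'$ by replacing $tv$ with the edges $tx_{i+1}$ and $x_{i+1}v$,
so it is connected.
The edges $vx_1,\dots,vx_{i+1}$ lie on distinct original paths of $\cP$, and $vx_0$ lies on none.
Hence $x_{i+1}\notin\{x_0,\dots,x_i\}$, and we continue with step $i+1$.

The process ends because the $x_i$ are distinct. No tail moves, and the heads move along the
sequence $x_0,x_1,\dots,v$, which gives (iii).
\end{proof}

\begin{lemma}\label{lem:absorb}
Let $\cD$ be linked, and let $R$ be a set of edges of $G[W]$, each of which is by itself a member
of $\cD$. These members can be replaced by nontrivial paths of $G[W]$ so that the decomposition
remains linked and each vertex is an end of at most $7$ of the new paths.
\end{lemma}

\begin{proof}
Add to $\cD$ three trivial paths at each vertex of $W$, and let $\cP$ be the family of these paths.
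Decompose $R$ into closed trails and open trails so that each vertex is an end of at most one open
trail. Go through the closed trails and then through the open ones, adding the edges of each trail
in order, each towards its later end.

Processing a trail carries one head from its first vertex to its last.
The first vertex has three heads when we start the trail. So every vertex of $W$ has at least two
heads at all times, and Lemma~\ref{lem:addible} always applies.
In the end each vertex has three tails and at most four heads.
Discard the paths of $\cP$ that are still trivial; this only deletes loops from the multigraph.
\end{proof}

\subsection{Buffers}

Fix $k=5000$. Given a partition $V_1,\dots,V_k$ of the vertices of a graph $H$, let $d_c(v)$ be
the number of neighbors of $v$ in $V_c$. The partition is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\frac{d(v)}{2k}\le d_c(v)\le\frac{2d(v)}{k}\qquad\text{for all $v$ and $c$.}
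\end{equation}
A \emph{buffer of color $c$} is a path with $\ell+1$ edges whose internal vertices all lie in $V_c$.
Its ends may lie anywhere.

\begin{lemma}\label{lem:buffers}
Let $H$ be a graph with a balanced partition and $\delta(H)\ge h\ge10^6k^3\ell$, and put
$w(v)=\lceil d(v)/h\rceil$.
Then $H$ contains a family of edge-disjoint buffers such that, for all $v$ and $c$, the number of
buffers of color $c$ with an end at $v$ is between $14w(v)$ and $15000w(v)$.
\end{lemma}

\begin{proof}
For each vertex $v$ and color $c$, create $14w(v)$ \emph{requests} and $14000w(v)$ \emph{seats} of
color $c$ at $v$.
An \emph{offer} for a request of color $c$ at $x$ consists of a buffer of color $c$ from $x$ to some
vertex $y$, together with a seat of color $c$ at $y$.
Two offers are adjacent if they share an edge or a seat.
It suffices to choose pairwise nonadjacent offers, one for each request.

Suppose this is impossible. By Lemma~\ref{lem:haxell}, there are $s\ge1$ requests and a set $Z$ of
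at most $2s$ offers such that every offer for one of these requests has a neighbor in $Z$.
Let $s_c$ and $z_c$ count these requests and the members of $Z$ of color $c$, respectively.
Since $\sum_c\bigl(s/(2k)+z_c/4\bigr)\le s=\sum_cs_c$, we may fix a color $c$ with
\[
s\le2ks_c\qquad\text{and}\qquad z_c\le4s_c.
\]
Let $X$ be the set of vertices holding these $s_c$ requests.
Let $F$ be the set of edges used by $Z$, and let $Y$ be the set of vertices all of whose seats of
color $c$ are used by $Z$.
We have $s_c\le14w(X)$ and $14000w(Y)\le z_c$, where $w$ is summed over a set.
Also $|F|\le2s(\ell+1)\le8k\ell s_c$, and $d(v)\le hw(v)\le2d(v)$ for all $v$.
Writing $\mu=\vol(X)/(1000k)$, we obtain
\begin{equation}\label{eq:FY}
|F|\le\mu/k\qquad\text{and}\qquad\vol(Y)\le8k\mu.
\end{equation}

Let $U_0$ be the set of vertices $u\in V_c$ such that at least half of the edges at $u$ belong to
$F$ or lead to $Y$. By~\eqref{eq:balanced} and~\eqref{eq:FY},
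\[
\vol(U_0)\le4|F|+4\vol(Y)/k\le36\mu.
\]
Start with $U=U_0$. As long as some $u\in V_c\setminus U$ has fewer than $d_c(u)/4$ neighbors in
$V_c\setminus U$ in the graph $H-F$, move $u$ into $U$.
This move decreases the number of edges of $H-F$ between $U$ and $V_c\setminus U$ by at least
$d_c(u)/2-d_F(u)$, where $d_F(u)$ counts the edges of $F$ at $u$.
That number starts at most $\sum_{u\in U_0}d_c(u)$ and remains nonnegative.
So the final set $U$ satisfies
\[
\sum_{u\in U}d_c(u)\le3\sum_{u\in U_0}d_c(u)+4|F|,
\]
and~\eqref{eq:balanced} gives $\vol(U)\le12\vol(U_0)+8k|F|\le440\mu$.

There are at least $\vol(X)/(2k)=500\mu$ ordered pairs $(x,u)$ of adjacent vertices with $x\in X$
and $u\in V_c$. At most $440\mu$ of them have $u\in U$, and at most $2\mu$ have $xu\in F$.
Hence $H-F$ has an edge $xu_1$ with $x\in X$ and $u_1\in V_c\setminus U$.
In $H-F$, each vertex of $V_c\setminus U$ has at least $h/(8k)>\ell+1$ neighbors in $V_c\setminus U$.
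We can therefore extend $xu_1$ greedily to a path $xu_1\cdots u_\ell$ of $H-F$ with all $u_i$ in
$V_c\setminus U$.
Since $u_\ell\notin U_0$, it has more than $h/2>\ell+1$ neighbors outside $Y$ in $H-F$. Let $y$ be
one that is not on the path.
The buffer $xu_1\cdots u_\ell y$, with a seat at $y$ not used by $Z$, is an offer for one of our
requests and has no neighbor in $Z$. This is a contradiction.
\end{proof}

\section{Graphs with at most exponential maximum degree}\label{sec:linear}

We first reserve buffers. We then absorb all other edges into paths that each meet at most two
classes of the partition, and finally we arrange everything into one tour.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $C$ be sufficiently large, and write $\delta=\delta(G)$ and $\Delta=\Delta(G)$.
Orient $G$ along an Euler tour, and let $T$ be a spanning out-arborescence of this orientation.
At most one arc of $T$ enters any vertex, so $d_T(v)\le d_G(v)/2+1$.
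The graph $H=G-E(T)$ therefore has minimum degree at least $h=\delta/3$.

\begin{claim}\label{cl:partition}
$H$ has a balanced partition $V_1,\dots,V_k$.
\end{claim}

\begin{proof}
Assign the vertices to the classes independently and uniformly.
By Chernoff's bound, \eqref{eq:balanced} fails at a given vertex $v$ with probability at most
$p=2k\exp(-h/(8k))$.
Take $N_H(v)$ as the set of sites of this event. Each site belongs to at most $\Delta$ events, and
$\Delta p\le1/(e(\Delta+1))$ by the hypothesis on $\delta$. So Lemma~\ref{lem:LLL} applies.
\end{proof}

Fix a family of buffers in $H$ as given by Lemma~\ref{lem:buffers}, with the function $w$ defined
there.

\begin{claim}\label{cl:fillers}
$G$ has a linked decomposition consisting of the buffers and of nontrivial paths, called
\emph{fillers}, such that each filler lies in the union of at most two classes and each vertex is
an end of at most $7k$ fillers.
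\end{claim}

\begin{proof}
Start with the decomposition into the buffers and single edges. It is linked, because every edge of
$T$ is a member. For each pair $a\le b$ in turn, apply Lemma~\ref{lem:absorb} with $W=V_a\cup V_b$
to the edges outside the buffers that have one end in $V_a$ and the other in $V_b$.
A vertex lies in $W$ for exactly $k$ of these pairs.
\end{proof}

Let $\cD$ be this decomposition. Give each end of a buffer the color of that buffer.

\begin{claim}\label{cl:order}
The members of $\cD$ can be concatenated into an Euler tour of $G$ so that
\begin{enumerate}[(i)]
\item each filler $Q$ lies between two buffers, whose colors $c$ and $c'$ are distinct and satisfy
$V(Q)\cap(V_c\cup V_{c'})=\emptyset$; and
\item any two consecutive buffers have distinct colors.
\end{enumerate}
\end{claim}

\begin{proof}
We join half-edges in $M(\cD)$, keeping the multigraph Eulerian.
Take the ends of the fillers one at a time. Suppose the current one is at $x$ and belongs to a filler
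contained in $V_a\cup V_b$.
We join it to an unused buffer end at $x$ whose color is not $a$, not $b$, and not the color
already attached to the other end of this filler, if there is one.
At most $7k$ buffer ends at $x$ are ever used in this way, so there are at least
$14(k-3)-7k\ge2$ candidates. By Lemma~\ref{lem:euler}(a), one of them keeps the multigraph Eulerian.

Let $M^*$ be the multigraph obtained after all filler ends have been joined.
Its half-edges are buffer ends, and any Euler tour of $M^*$ gives a concatenation satisfying (i).
Each vertex $x$ has degree at least $14kw(x)-7k\ge35000w(x)$ in $M^*$.
At most $15000w(x)$ of its half-edges, which is less than half, have any one color.

As in Kotzig~\cite{Kot}, choose an Euler tour of $M^*$ with as few monochromatic transitions as
possible. Suppose that a transition at $x$ has both half-edges of color $c$.
Some other transition at $x$ has no half-edge of color $c$.
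Applying Lemma~\ref{lem:euler}(b) to these two transitions reduces the number of monochromatic
transitions, a contradiction. Hence (ii) holds.
\end{proof}

Consider $\ell$ consecutive edges of this tour. If they lie in one member of $\cD$, they form a path.
Otherwise they consist of a terminal portion of a buffer, then all or part of a filler, then an
initial portion of a buffer, with at most one of these three pieces absent.
Here we use that a buffer has $\ell+1$ edges and that no two fillers are consecutive.
For the same reason, a portion of a buffer of color $c$ consists of the vertex where it meets the
adjacent piece and of internal vertices, which lie in $V_c$.
Each piece is a path. By (i) and (ii), the pieces share no vertices other than those at which
consecutive pieces meet. So the $\ell$ edges form a path.
\end{proof}

\section{Large girth and arbitrary degrees}\label{sec:girth}

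A \emph{splitting} of $G$ is a graph $H$ obtained by dividing the half-edges at each vertex into
groups and making each group a vertex.
The \emph{label} of a group is the vertex of $G$ that it came from.
A walk is \emph{non-backtracking} if consecutive edges of it are distinct.
We call $H$ \emph{good} if it is Eulerian, all its degrees lie in $[2\ell,4\ell)$, and the ends of
any non-backtracking walk with between $1$ and $8$ edges have different labels.

\begin{lemma}\label{lem:good}
If $G$ has a good splitting, then $G$ has an $\ell$-self-avoiding Euler tour.
\end{lemma}

\begin{proof}
Let $H$ be a good splitting. Call a trail $v_0\cdots v_j$ of $H$ with $1\le j\le\ell$ \emph{bad} if
$v_0$ and $v_j$ have the same label and no other two of its positions have the same label.
We need an Euler tour of $H$ with no bad subtrail.
Every bad trail has $j\ge9$, so we may assume $\ell\ge9$.

Take a uniformly random Euler tour of $H$. For each bad trail $B$, considered up to reversal,
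consider the event that the tour uses all $j-1$ transitions of $B$.
Its sites are the internal vertices $v_1,\dots,v_{j-1}$, which are distinct.
Events with none of these sites are determined by the transitions at other vertices.
Applying Lemma~\ref{lem:euler}(c) at $v_1,\dots,v_{j-1}$ in turn, we see that the first hypothesis
of Lemma~\ref{lem:LLL} holds with $m=\ell-1$ and
\[
p_B=\prod_{i=1}^{j-1}\frac1{d(v_i)-2}.
\]

Fix a vertex $v$, a length $j$, and a position $1\le i<j$. We sum $p_B$ over the directed bad trails
of length $j$ with $v_i=v$.
One of the two sides of the trail, seen from $v$, has at least five edges.
Choose the two edges at $v$, then the rest of the other side, and then all but the last four edges
of the long side.
These last four edges are now determined, since the trail must end at a known label.
Indeed, two different continuations would give, from the vertex where they first differ, a
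non-backtracking walk of at most eight edges whose ends have the same label.

Put $\rho=(2\ell-1)/(2\ell-2)$. The vertex $v$ contributes a factor
$d(v)(d(v)-1)/(d(v)-2)\le4\ell\rho$ to the sum.
Each of the $j-6$ other vertices at which an edge is chosen contributes at most $\rho$.
Each of the remaining four internal vertices contributes at most $1/(2\ell-2)$.
Since $\rho^{j-5}\le e^{1/2}$, and every bad trail has two directions,
\[
\sum_{B\,:\,v\in\sigma(B)}p_B
\le\frac12\sum_{j=9}^{\ell}(j-1)\frac{4\ell\,e^{1/2}}{(2\ell-2)^4}
\le\frac{e^{1/2}\ell^2}{16(\ell-1)^3}<\frac1{e\ell}.
\]
The last inequality uses $\ell\ge9$. Lemma~\ref{lem:LLL} now gives the required tour.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Take any Euler tour of $G$. At each vertex, divide its transitions, of which there are at least
$\ell$, into groups of at least $\ell$ and fewer than $2\ell$ transitions.
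This defines a splitting with degrees in $[2\ell,4\ell)$. It is Eulerian because the tour survives.
A non-backtracking walk whose ends have the same label contains a cycle when viewed in $G$, so it
has at least nine edges. Thus the splitting is good, and Lemma~\ref{lem:good} applies.
\end{proof}

When $G$ has short cycles, we choose the splitting at random.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $C$ be sufficiently large and $\delta=\delta(G)$.
At each vertex $v$, create $d(v)$ \emph{slots} and arrange them in pairs.
Divide the pairs into groups of at least $\ell$ and fewer than $2\ell$ pairs.
An \emph{assignment} is a bijection from the half-edges to the slots at each vertex, such that the
pairs of slots define the transitions of an Euler tour.
Assignments exist, and the groups of each one define an Eulerian splitting with degrees in
$[2\ell,4\ell)$. Choose an assignment uniformly at random.

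Consider a cycle $v_0v_1\cdots v_{j-1}v_0$ of $G$ with $3\le j\le8$, rooted at $v_0$ and directed.
At each of $v_1,\dots,v_{j-1}$, prescribe two distinct slots of a common group for the two
half-edges of the cycle.
Let $B$ be the event that the assignment makes all these placements.
Its sites are the half-edges and slots involved, of which there are at most $28$.
If no such event occurs, then the splitting is good.
Indeed, a shortest non-backtracking walk violating goodness would project onto such a cycle.

\begin{claim}\label{cl:switch}
The first hypothesis of Lemma~\ref{lem:LLL} holds with $p_B=\prod_{i=1}^{j-1}(4/d(v_i))^2$.
\end{claim}

\begin{proof}
Let $\cS$ be a family of events sharing no site with $B$.
List the placements of $B$ as $(f_1,s_1),(f_2,s_2),\dots$.
Let $\Omega_r$ be the set of assignments that avoid all events of $\cS$ and make the first $r$
placements. Suppose that $f_r$ is at the vertex $v$.

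Given a member of $\Omega_r$, exchange the slot of $f_r$ with that of another half-edge $g$ at $v$.
By Lemma~\ref{lem:euler}(b), in each pair of slots other than the one containing $s_r$, some choice
of $g$ gives an assignment.
At most one of these choices disturbs an earlier placement of $B$, which leaves at least
$d(v)/2-2\ge d(v)/4$ choices.
The two new placements involve $f_r$ or $s_r$, so they belong to no event of $\cS$.
The result is therefore in $\Omega_{r-1}$.
It determines $g$, as the occupant of $s_r$, and hence it determines the original assignment.
So $|\Omega_r|\le(4/d(v))|\Omega_{r-1}|$, and the claim follows by multiplying these inequalities.
\end{proof}

Fix a half-edge $f$ and a slot $s$ at a vertex $v$. We sum $p_B$ over the events that place $f$ in $s$.
There are $2\sum_{j=3}^8(j-1)=54$ choices for the length of the cycle, the position of $v$, and the
direction of $f$.
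Trace the cycle from $v$ to the root, first starting along $f$ and then in the other direction.
At $v$ we choose one more half-edge and its slot, which contributes a factor of at most
$d(v)\cdot4\ell\cdot(4/d(v))^2=64\ell/d(v)$.
At any other vertex $u\ne v_0$ we choose the next edge and two slots, which contributes at most
$d(u)\cdot4\ell d(u)\cdot(4/d(u))^2=64\ell$.
The last edge traced is in fact determined, because $G$ is simple and the root is already known.
This saves a factor of at least $\delta$.
So the sum is at most $54(64\ell)^7/(\delta\,d(v))$.

Summing over the $d(v)$ choices of $s$, or of $f$, shows that the events containing any given site
have total weight at most $54(64\ell)^7/\delta\le1/(29e)$.
By Lemma~\ref{lem:LLL}, some assignment gives a good splitting, and Lemma~\ref{lem:good} completes
the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:linear} shows that the least degree forcing an $\ell$-self-avoiding Euler tour in
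a regular Eulerian graph is $\Theta(\ell)$.
For arbitrary Eulerian graphs we have only placed it between orders $\ell$ and $\ell^7$.
The maximum degree enters the proof of Theorem~\ref{thm:linear} only in Claim~\ref{cl:partition},
but some restriction is needed there.
If a set $A$ has more than $k(\delta-1)$ vertices and every $\delta$-subset of $A$ is the
neighborhood of a vertex, then no partition is balanced.
We made no attempt to optimize the constants, and we do not expect buffers to reach the degree
$2\ell$. Two problems therefore remain.

\begin{enumerate}[1.]
\item Remove the term $\log\Delta(G)$ from Theorem~\ref{thm:linear}.
\item Prove Conjecture~\ref{conj:GH} for graphs of girth at most $8$.
\end{enumerate}

\end{document}
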